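\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\VCat}{\mathbb{V}\text{-}\mathbf{Cat}}
\newcommand{\GCat}{\mathbf{G}\text{-}\mathbf{Cat}}
\newcommand{\twocat}{2\text{-}\mathbf{Cat}}
\newcommand{\Cat}{\mathbf{Cat}}
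\newcommand{\psd}{\mathbf{Psd}}
\newcommand{\Loose}{\mathbb{P}\mathbf{sd}^{l}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}

\title{Semi-strict 4-categories have no internal hom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sets, categories, $2$-categories and Gray-categories each form a closed category, and enriching in each gives the next kind of semi-strict higher category, up to the left-sharp $4$-categories of Bourke and Lobbia. We prove that the process cannot be continued. None of their six flavours of semi-strict $4$-category, from Crans' $4$-teisi to the loose $4$-categories, has an internal hom which computes functor categories, whether it is monoidal, skew monoidal or merely one-sided. The same is true of every enriched notion of semi-strict $n$-category, for $n\geq 4$, which extends Gray-categories.

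Different choices in lower dimensions do not help. If the categories enriched in a skew monoidal model category with terminal unit have such an internal hom, then all Whitehead products of classes of degree at least two vanish in its mapping spaces. These results follow from a single obstruction to limit-preserving arrow categories. We show that Gray-categories do have such arrow categories, so the bound on the dimension is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The familiar semi-strict higher categories come from one recursion: having a good category of $n$-categories, one defines an $(n+1)$-category to be a category enriched in it. Three things are asked of each stage.
\begin{enumerate}
\item \emph{(Enrichment.)} An $(n+1)$-category has $n$-categories as its homs, and its composition is strictly associative and unital.
\item \emph{(Generality.)} Every weak $n$-category, and in particular every homotopy $n$-type, has a semi-strict model.
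\item \emph{(Closedness.)} There is an internal hom $[A,B]$ of functors, weak transformations and higher cells. The $n$-categories then form an $(n+1)$-category, which receives the representable functors of the next stage.
\end{enumerate}

So far, each new dimension has required a broader reading of (3). The cartesian product leads to strict $3$-categories, where (2) fails. Gray's tensor product \cite{Gray} repairs this and leads to Gray-categories \cite{GPS}. These in turn carry no suitable monoidal biclosed structure, as Crans argued \cite{Crans99} and Bourke and Gurski proved \cite{BG}. Bourke and Lobbia got past this second obstacle by using closed \emph{skew} monoidal structures \cite{BL1}. Enriching in them, they obtained in \cite{BL} the chain of notions
\[
\text{$4$-teisi}\ \subset\ \text{sharp}\ \subset\ \text{left-sharp, right-sharp}\ \subset\ \text{moderate}\ \subset\ \text{loose}
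\]
and showed that Gray-categories form a left-sharp $4$-category $\GCat^4$.

The question left open is whether the recursion now runs on, perhaps after yet another weakening of the notion of closed category. We prove that it does not. The next obstacle has nothing to do with the axioms for a tensor product. It concerns the single functor $[\two,-]$, where $\two$ is the generic arrow.

An internal hom is a right adjoint, and $[\two,B]$ ought to be the higher category of arrows in $B$. We keep only a small part of these two requirements. An \emph{arrow functor} is an endofunctor $P$ which preserves finite limits, and for which the $\infty$-category underlying $PB$ is naturally equivalent to the $\infty$-category of arrows in that underlying $B$ (Definition~\ref{def:arrow}). In the case of $4$-categories, we only require this when all cells of $B$ above dimension $1$ are equivalences, so that lax, oplax and pseudo variants are treated at once. No assumption is made about the form of the cells of $PB$.

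\begin{thmA}
Let $\cm$ be a class of loose $4$-categories which contains the finite preorders and is closed under finite products and sub-$4$-categories. Suppose that $\cm$ contains either all $4$-teisi, or all small full sub-$4$-categories of $\GCat^4$. Then $\cm$ has no arrow functor.
\end{thmA}

The first alternative covers all six notions displayed above. The second shows that imposing further equations cannot help, as long as Gray-categories are to form an example. The failure persists in all higher dimensions.

\begin{thmB}
Let $\VV$ be a base of enrichment which extends Gray-categories, in the sense of Definition~\ref{def:extends}. Then $\VCat$ has no arrow functor.
\end{thmB}

Here the objects of $\VV$ are to be thought of as semi-strict $(n-1)$-categories for some $n\geq4$. The hypothesis says that Gray-categories occur both among these and among the resulting semi-strict $n$-categories, with their usual homotopy types. One could still hope to start again from something other than Gray-categories. Our third theorem is independent of any such choice.

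\begin{thmC}
Let $\cv$ be a skew monoidal model category with terminal unit, in the sense of Definition~\ref{def:smm}. If the categories enriched in it have an arrow functor, then the Whitehead products $\pi_p\times\pi_q\to\pi_{p+q-1}$ with $p,q\geq2$ vanish in every mapping space of $\cv$.
\end{thmC}

Thus two consecutive stages of the recursion can be closed only if the lower one omits the $3$-type of $S^2$. Requirements (1)--(3) are therefore incompatible from dimension $4$ onwards. The bound is sharp, because the internal hom of Bourke and Lobbia gives an arrow functor for Gray-categories (Proposition~\ref{prop:three}).

The cause of the failure is easy to describe if one assumes that the $1$-cells of $PB$ are the expected squares. Whiskering a morphism of squares by a square pastes an interchanger $3$-cell onto it. If whiskering is to be functorial, this interchanger must commute strictly with the other $3$-cells present, and strict commutativity destroys Whitehead products. The difficulty is that an arbitrary $P$ need not have cells of this form, and that whiskering in a loose $4$-category need not be functorial. We show that the preservation of finite limits overcomes both problems. A first use of $P$ equips every hom-object with a strict category of paths, on which whiskering acts by strict functors. A second use of $P$, on a test category with five objects, then produces the commuting cells.

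The paper is arranged as follows. Section~\ref{sec:prelim} sets up the framework. Section~\ref{sec:rigid} constructs the strict paths and their whiskering, and Section~\ref{sec:obstruction} proves the general obstruction, Theorem~\ref{thm:obstruction}. In Section~\ref{sec:four} we exhibit two small $4$-teisi to which it applies, and deduce Theorems A and B. Section~\ref{sec:towers} proves Theorem C and treats dimension three.

\subsection{Related work}
The closest earlier result is the theorem of Bourke and Gurski \cite{BG} that Gray-categories do not form a monoidal model category. It makes precise an argument of Crans and Dolan, using the method of Foltz, Lair and Kelly \cite{FLK}. It needs closedness on both sides, which is why skew structures escape it. Our Lemma~\ref{lem:boolean} is a variant of an observation of Lumsdaine on cocategories \cite{Lumsdaine}, and it plays the role which that observation plays in \cite{BG}.

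The programme of defining higher categories by iterated enrichment is developed by Batanin, Cisinski and Weber \cite{BCW}, who construct lax tensor products in all dimensions. Besides \cite{BL1,BL}, closed structures which capture weak transformations have been found by Miranda for Gray-categories \cite{Miranda} and by Shoikhet for dg-categories \cite{Shoikhet1,Shoikhet2}. Our results are independent of the conjectures in \cite{Crans00,BL} that every weak $4$-category has a semi-strict model, which we do not address.

\section{Preliminaries on enrichment and arrow functors}\label{sec:prelim}

This section fixes a setting broad enough for loose $4$-categories, simplicial categories and their possible higher analogues. We follow \cite{BL} for multicategories, skew monoidal categories and semi-strict $4$-categories, and \cite{HTT} for $\infty$-categories. Spaces are compactly generated, and model categories have functorial factorisations.

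\subsection{Bases of enrichment}

A \emph{point} of an object in a multicategory is a nullary map into it.

\begin{defn}
A \emph{base} consists of a multicategory $\VV$, a category $\cv$ with the same objects, and an identity-on-objects functor from $\cv$ to the category of unary maps of $\VV$. The morphisms of $\cv$ are called \emph{strict}. We require the following.
\begin{enumerate}[label=(B\arabic*)]
\item $\cv$ has finite limits, and each functor $\VV(X_1,\dots,X_k;-)$ on $\cv$ preserves them.
\item Substituting the unique point of the terminal object $1$ gives bijections
\[
\VV(\overline X,1,\overline Y;Z)\cong\VV(\overline X,\overline Y;Z)\qquad\text{and}\qquad \cv(1,Z)\cong\VV(\diamond;Z).
\]
\item $\cv$ has a strict initial object $\emptyset$ with no points, and $\VV(\overline X;Z)$ is a singleton whenever $\emptyset$ occurs in the list $\overline X$.
\end{enumerate}
A multimap is \emph{constant} at a point $z$ if it factors through $z\colon1\to Z$.
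\end{defn}

\begin{eg}\label{eg:skew}
Let $(\cv,\otimes,1)$ be a closed, right normal left skew monoidal category with finite limits and terminal unit. Suppose that it has a strict initial object $\emptyset\not\cong1$ and that $A\otimes\emptyset\cong\emptyset$ for all $A$. Its loose multimaps \cite{BourkeLack},
\[
\VV(X_1,\dots,X_k;Z)=\cv\big((\cdots(1\otimes X_1)\otimes\cdots)\otimes X_k,\,Z\big),
\]
make it a base. If it is also left normal, then $\VV$-categories are the categories enriched in $(\cv,\otimes,1)$. Examples are simplicial sets, $\twocat$ with the Gray tensor product, and the left-sharp and flexible structures on the category $\GCat$ of Gray-categories. The flexible structure gives the multicategory $\Loose$, whose enriched categories are the loose $4$-categories.
\end{eg}

\subsection{Flavours}

Let $\VCat$ be the category of small $\VV$-categories and those functors which act on homs by strict maps. By (B1) it has finite limits, formed separately on objects and on homs. The \emph{$1$-cells} of a $\VV$-category $B$ are the points of its homs. They form a category $B_1$, and $B\mapsto B_1$ preserves finite limits.

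A \emph{subcategory} is a functor which is injective on objects and monic on homs. It is \emph{full} if it is invertible on homs. By (B1), any family of subobjects of the homs of $B$ through which the compositions and identities factor is a subcategory.

Each preorder $R$ is a $\VV$-category with homs $1$ and $\emptyset$, and this identification preserves finite limits. By (B2) and (B3), a functor $R\to B$ amounts to an ordinary functor $R\to B_1$. We write $[n]=\{0<\dots<n\}$ and $\two=[1]$, and we write $\nabla$ for the set $\{0,1\}$ with the chaotic preorder. A functor $B\to\nabla$ is just a function on objects. Hence every full subcategory is a pullback of $0\colon 1\to\nabla$.

\begin{defn}
A \emph{flavour} of $\VV$-category is a full subcategory $\cm\subseteq\VCat$ which contains the finite preorders and is closed under finite products and subcategories.
\end{defn}

A flavour is closed under finite limits, since equalisers are subcategories.

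\begin{eg}\label{eg:flavours}
$\VCat$ is itself a flavour. The moderate, left-sharp, right-sharp and sharp $4$-categories and the $4$-teisi are obtained from loose $4$-categories by imposing equations between cells \cite[Definitions 4.6 and 4.9]{BL}. Equations pass to products and subcategories, so each of these is a flavour of $\Loose$-category. The same goes for the Gray $4$-categories of Fukuda and Shu \cite{FS}, in the form described in \cite[Section 4.2]{BL}.
\end{eg}

\subsection{Realisations}

In order to say that a construction is homotopically correct, we need to know which spaces the hom-objects stand for.

\begin{defn}
A \emph{realisation} of a base consists of a class of \emph{admissible} objects, containing $1$ and $\emptyset$, together with a multifunctor $|-|$ from the full sub-multicategory of admissible objects to spaces with the cartesian product. We require that $|1|$ is a point, and that every path component of $|X|$ contains the image of a point of $X$. In particular $|\emptyset|$ is empty.
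\end{defn}

Kan complexes with geometric realisation are the basic example. For $\Loose$ the admissible objects will be the Gray-categories in which every cell is an equivalence, and $|X|$ will be the $3$-type of $X$. This realisation is constructed in Section~\ref{sec:cubical}.

A $\VV$-category $B$ is \emph{admissible} if its homs are. Realising the homs then gives a topological category $|B|$, which we regard as an $\infty$-category. There is a natural functor $B_1\to|B|$, and every morphism of $|B|$ is homotopic to a $1$-cell.

\subsection{Arrow functors}

\begin{defn}\label{def:arrow}
Let $\cm$ be a flavour over a base with a realisation. An \emph{arrow functor} for $\cm$ is a functor $P\colon\cm\to\cm$ which preserves finite limits and admissibility, together with an equivalence
\[
\varepsilon_B\colon|PB|\simeq\Fun([1],|B|)
\]
natural in admissible $B$. Naturality is meant in the $\infty$-category of $\infty$-categories.
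\end{defn}

\begin{rmk}[\emph{Closed structures give arrow functors}]\label{rmk:closed}
Suppose that $\cm$ has a tensor product, subject to no axioms at all, and that $-\otimes A$ has a right adjoint $[A,-]$, where $A$ is $\two$ or any other model of the generic arrow. Then $[A,-]$ preserves limits. It is therefore an arrow functor as soon as it computes the functor category when the codomain is admissible. If $\cm$ has no arrow functor, it follows that $\cm$ has no closed monoidal or closed skew monoidal structure, on either side, whose internal homs compute functor categories.
\end{rmk}

\section{Rigidity of arrow functors}\label{sec:rigid}

Throughout this section and the next, $\cm$ is a flavour with an arrow functor $P$. Although we know nothing about the cells of $PB$, we shall see that they obey several strict equations. We use without comment that $P$ preserves monomorphisms.

\subsection{Preorders and full subcategories}

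\begin{lemma}\label{lem:boolean}
A Boolean ring in $\Cat$, with or without a unit, is a preorder.
\end{lemma}
\begin{proof}
The morphisms form a Boolean ring, whose zero is the identity $\id$ of the zero object. Multiplication is a functor, so any endomorphism $\sigma$ of the zero object satisfies
\[
\sigma=\sigma\cdot\sigma=(\sigma\circ\id)\cdot(\id\circ\sigma)=(\sigma\cdot\id)\circ(\id\cdot\sigma)=\id .
\]
The difference of two parallel morphisms is such an endomorphism, so they are equal.
\end{proof}

\begin{lemma}\label{lem:full}
\leavevmode
\begin{enumerate}
\item If $R$ is a finite preorder, then $(PR)_1$ is a preorder.
\item If $B'$ is a full subcategory of $B\in\cm$, then $(PB')_1$ is a full subcategory of $(PB)_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every function $\nabla^k\to\nabla$ is a functor, so the operations of $\ZZ/2$ make $\nabla$ a Boolean ring in $\cm$. Hence $(P\nabla)_1$ is a Boolean ring in $\Cat$, and so a preorder. Part (1) follows because $R$ is a subcategory of a finite power of $\nabla$. In (2), the inclusion is a pullback of $0\colon1\to(P\nabla)_1$, which is a full inclusion.
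\end{proof}

Choose, once and for all, an object of $P\two$ which $\varepsilon$ sends to the identity functor of $[1]$. For a $1$-cell $f$ of $B\in\cm$, viewed as a functor $\two\to B$, let $\widehat f\in PB$ be the image of the chosen object under $Pf$. This is natural in $B$. If $B$ is admissible, then $\varepsilon(\widehat f\,)\simeq f$, naturally in the pair $(B,f)$.

Let $R$ be a finite poset, and let $f\colon i\to j$ and $g\colon k\to l$ be arrows of $R$ with $i\leq k$ and $j\leq l$. The space $|PR(\widehat f,\widehat g\,)|$ is non-empty, so there is a $1$-cell $\widehat f\to\widehat g$, which is unique by Lemma~\ref{lem:full}. Taking $R=\two\times\two$, we see that each commutative square from $f$ to $g$ in $B_1$ determines a $1$-cell $\widehat f\to\widehat g$ of $PB$. We call these $1$-cells \emph{canonical}. They are natural in $B$. Uniqueness for $R=\two$ and $R=\two\times[2]$ shows that identity squares give identities, and that pasting of squares gives composition.

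\subsection{Strict paths}

For $X\in\cv$, let $\Sigma X$ be the $\VV$-category obtained from $\two$ by replacing the hom from $0$ to $1$ by $X$. Let $\cv_\cm\subseteq\cv$ be the full subcategory of those $X$ for which $\Sigma X\in\cm$. It is closed under finite limits. It contains every hom of every $B\in\cm$, because $\Sigma B(b,c)$ is a subcategory of $B\times\two$.

\begin{defn}
For $X\in\cv_\cm$, the category $\Psi X$ has the points of $X$ as its objects, and
\[
\Psi X(x,x')=(P\Sigma X)_1(\widehat x,\widehat{x'}).
\]
\end{defn}

The functor $\Psi\colon\cv_\cm\to\Cat$ preserves pullbacks, since $\Sigma$ and $P$ do. It preserves the terminal object by Lemma~\ref{lem:full}(1). Thus it preserves finite limits.

Suppose that $X$ is admissible. The arrows from $0$ to $1$ span a full subcategory of $\Fun([1],|\Sigma X|)$ which is naturally equivalent to the $\infty$-groupoid $|X|$. So $\varepsilon$ induces a functor
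\[
\rho\colon\Psi X\to|X|,
\]
natural in strict maps, which sends each point to itself up to a specified equivalence. Every morphism of $|P\Sigma X|$ is homotopic to a $1$-cell. Therefore \emph{every path in $|X|$ between points of $X$ is represented by a morphism of $\Psi X$}.

Lemma~\ref{lem:full} has the following analogue one dimension higher.

\begin{lemma}\label{lem:full2}
\leavevmode
\begin{enumerate}
\item If $R$ is a finite preorder and $p,q\in PR$, then $\Psi(PR(p,q))$ is a preorder.
\item If $B'$ is a full subcategory of $B\in\cm$ and $p,q\in PB'$, then $\Psi(PB'(p,q))\to\Psi(PB(p,q))$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
As $P\nabla$ is a Boolean ring in $\cm$, the object $H=P\nabla(0,0)$ is a Boolean ring without unit in $\cv$. By Lemma~\ref{lem:boolean} the category $\Psi H$ is a preorder, and by Lemma~\ref{lem:full}(1) it has only one object. So $\Psi H$ is terminal. In (2), the map $PB'(p,q)\to PB(p,q)$ is a pullback of $1\to H$, and is therefore inverted by $\Psi$.

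Any hom of $P\nabla$ which has a point is isomorphic to $H$, by adding that point. So $\Psi$ sends each hom of $P\nabla$ to a terminal or empty category. Since $PR(p,q)$ is a subobject of a finite product of such homs, (1) follows.
\end{proof}

\subsection{Strict whiskering}

Precomposition with a $1$-cell is a unary map of $\VV$ which need not be strict, so we cannot simply apply $\Psi$ to it. Nevertheless it acts strictly on paths.

\begin{prop}\label{prop:whisker}
For each $B\in\cm$, each $1$-cell $f\colon a\to b$ and each object $c$ of $B$, there is a functor
\[
f^*\colon\Psi B(b,c)\to\Psi B(a,c),
\]
given on objects by $x\mapsto xf$, such that:
\begin{enumerate}
\item $f^*$ is natural with respect to functors $B\to B'$ in $\cm$;
\item $\id^*=\id$ and $(fg)^*=g^*f^*$;
\item if $B$ is admissible, then $\rho\circ f^*$ is homotopic to $|-\circ f|\circ\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
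Put $X=B(b,c)$ and $Y=B(a,c)$. Let $C\subseteq B\times[2]$ be the subcategory on the objects $(a,0)$, $(b,1)$, $(c,2)$, renamed $0,1,2$, with terminal endo-homs and with
\[
C(0,1)=\{f\},\qquad C(1,2)=X,\qquad C(0,2)=Y.
\]
Here $\{f\}$ denotes the subobject $f\colon1\to B(a,b)$. Both $\Sigma X$ and $\Sigma Y$ are full subcategories of $C$, so we may regard the morphisms of $\Psi X$ and $\Psi Y$ as $1$-cells of $PC$. For a point $x$ of $X$, let $\kappa_x\colon\widehat{xf}\to\widehat x$ be the canonical $1$-cell given by the square with sides $f$ and $\id_2$. We claim that:
\begin{quote}
for points $x$ of $X$ and $y$ of $Y$, each $1$-cell $\sigma\colon\widehat y\to\widehat x$ of $PC$ is equal to $\kappa_x\sigma'$ for a unique $\sigma'\colon y\to xf$ in $\Psi Y$.
\end{quote}
Let $C^x\subseteq C$ be the subcategory in which $X$ is replaced by $\{x\}$. The first two steps below prove the claim.

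\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{The $1$-cell $\sigma$ lies in $PC^x$.} Let $D\subseteq C\times\two$ be obtained by discarding the object $(0,1)$ and replacing the hom from $(1,1)$ to $(2,1)$ by $\{x\}$. This is a subcategory, since all homs from level $1$ to level $0$ are empty. The inclusion $\iota\colon C\to D$ at level $0$ is a section of the projection $\pi\colon D\to C$. There is a canonical $1$-cell $\lambda\colon\widehat{(x,0)}\to\widehat{(x,1)}$ in $PD$, and $P\pi(\lambda)$ is an identity.

Let $D'\subseteq D$ be the full subcategory which omits the object $(1,0)$. The composite
\[
\lambda\circ P\iota(\sigma)\colon\widehat{(y,0)}\to\widehat{(x,1)}
\]
has its source and target in $PD'$, and so lies in $PD'$ by Lemma~\ref{lem:full}(2). Its image under $P\pi$ is $\sigma$. But $\pi$ maps $D'$ into $C^x$, because the only non-empty hom of $D'$ lying over $X$ is $\{x\}$.

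\item \emph{The factorisation exists and is unique.} By (B2) there is a functor $q\colon C^x\to\Sigma Y$ which identifies the objects $0$ and $1$, is the identity on $Y$, and sends $x$ to $xf$. Together with the projection to $[2]$, it exhibits $C^x$ as a subcategory of $\Sigma Y\times[2]$. Since $(P[2])_1$ is a preorder, $Pq$ is faithful on $1$-cells. Moreover $Pq$ sends $\kappa_x$ to an identity, and restricts to the identity on $P\Sigma Y$. Therefore $\sigma=\kappa_x\sigma'$ holds if and only if $\sigma'=Pq(\sigma)$.

\item \emph{Definition of $f^*$, and properties (1) and (2).} Given $\psi\colon x\to x'$ in $\Psi X$, use the claim to define $f^*\psi$ by
\begin{equation}\label{eq:whisker}
\kappa_{x'}\circ f^*\psi=\psi\circ\kappa_x .
\end{equation}
By uniqueness this is a functor. A functor $B\to B'$ induces one between the corresponding categories $C$, and canonical $1$-cells are natural, so uniqueness also gives (1).

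If $f$ is an identity, apply $P$ of the functor $C\to\Sigma X$ which identifies $0$ and $1$. This turns \eqref{eq:whisker} into $f^*\psi=\psi$. For a composable pair $f,g$, form the analogous subcategory of $B\times[3]$. It contains the three categories $C$ belonging to $f$, $g$ and $fg$ as full subcategories. The canonical $1$-cells for $f$ and $g$ compose to give those for $fg$. Hence $g^*f^*\psi$ satisfies the equation defining $(fg)^*\psi$.

\item \emph{Property (3).} The arrows $0\to2$ and $1\to2$ span a full subcategory $\mathcal E$ of $\Fun([1],|C|)$. Since $|C(2,2)|$ is a point, $\mathcal E$ is equivalent to the pullback of the slice $|C|_{/2}\to|C|$ along $f\colon[1]\to|C|$. This is the right fibration over $[1]$ whose transport map is $|-\circ f|\colon|X|\to|Y|$. By \eqref{eq:whisker}, the $\kappa_x$ define a functor $\Psi X\times[1]\to\mathcal E$ over $[1]$, whose ends are $\rho f^*$ and $\rho$. Every morphism in a right fibration is cartesian, so $\rho f^*$ is the transport of $\rho$.\qedhere
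\end{enumerate}
\end{proof}

\begin{notation*}
Let $X\in\cv_\cm$ be admissible. An endomorphism $u$ in $\Psi X$ gives a loop $\overline u\colon S^1\to|X|$. Two commuting endomorphisms $u,v$ give a functor from the monoid $\mathbb N^2$ to $\Psi X$. Its composite with $\rho$ takes values in an $\infty$-groupoid, and so amounts to a map out of the classifying space of $\mathbb N^2$, which we write as
\[
\tau(u,v)\colon S^1\times S^1\to|X|.
\]
We consider these maps only up to free homotopy. We have $\tau(u,1)=\overline u\circ\mathrm{pr}_1$, and $\tau(v,u)$ is $\tau(u,v)$ with its variables exchanged. The construction commutes with strict maps, and with whiskering by Proposition~\ref{prop:whisker}(3).
\end{notation*}

\section{The obstruction}\label{sec:obstruction}

We now apply the strict whiskering of the last section inside $PT$, for a carefully chosen $T$.

\subsection{Reduced pairings and their test categories}

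\begin{defn}
Let $X$, $S$ and $W$ be admissible objects, each with a chosen point $*$. A binary map $e\colon X,S\to W$ is a \emph{reduced pairing} if the unary maps $e(*,-)$ and $e(-,*)$ are constant at $*$.
\end{defn}

A reduced pairing induces a map $|X|\wedge|S|\to|W|$. So classes $x\in\pi_1|X|$ and $s\in\pi_1|S|$ determine a class $x\wedge_e s\in\pi_2|W|$.

\begin{defn}
The \emph{test category} $T(e)$ of a reduced pairing is obtained from the poset $[4]$ by changing three homs, as shown.
\[
\begin{tikzcd}[column sep=large]
0\arrow[r]\arrow[rr,bend right=25,"S"']\arrow[rrrr,bend left=18,"W"]&1\arrow[r]&2\arrow[r]\arrow[rr,bend right=25,"X"']&3\arrow[r]&4
\end{tikzcd}
\]
Composition at the triple $(0,2,4)$ is $e$. At every other triple $i<j<k$ it is constant at the chosen point. The remaining compositions are forced by (B2), (B3) and the unit laws.
\end{defn}

Associativity only needs checking at strictly increasing quadruples from $0$ to $4$. At $(0,1,3,4)$ both composites are constant. At $(0,1,2,4)$ and $(0,2,3,4)$ it says precisely that $e$ is reduced.

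\begin{theorem}\label{thm:obstruction}
Let $\cm$ be a flavour with an arrow functor. Let $e\colon X,S\to W$ and $e'\colon X',S'\to W$ be reduced pairings with the same pointed codomain, such that $T(e)$ and $T(e')$ belong to $\cm$. Then the Whitehead product
\[
[\,x\wedge_es,\ x'\wedge_{e'}s'\,]\in\pi_3|W|
\]
is zero, for all classes $x,s,x',s'$ in the respective fundamental groups.
\end{theorem}

The proof occupies the rest of the section.

\subsection{A central element}

Write $T=T(e)$. The chosen points give a functor $[4]\to T$, and so $1$-cells $ij\colon i\to j$ for $i\leq j$. Let $p_i=\widehat{0i}\in PT$, and let $c_{ij}\colon p_i\to p_j$ be the canonical $1$-cells. These come from $P[4]$, and $c_{jk}c_{ij}=c_{ik}$. For each subcategory $A\subseteq T$ which contains the chosen points between the objects $0$, $i$ and $4$, define a monoid
\[
E_i(A)=\{\text{endomorphisms of $c_{i4}$ in }\Psi(PA(p_i,p_4))\}.
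\]

The homotopy types involved are easily described. Suppose that $A$ is admissible and contains the chosen points between its objects. As $|A(0,0)|$ is a point, the arrows with source $0$ span a full subcategory of $\Fun([1],|A|)$ equivalent to the coslice $|A|_{0/}$. So $\varepsilon$ identifies $|PA(p_i,p_k)|$ with the homotopy fibre
\[
F_{ik}(A)=\{(v,\gamma)\ :\ v\in|A(i,k)|,\ \gamma\text{ a path in $|A(0,k)|$ from $v\circ 0i$ to $0k$}\}.
\]
This identification is natural in $A$. Under it, composition is given up to homotopy by
\begin{equation}\label{eq:coslice}
(v',\gamma')\circ(v,\gamma)=(v'v,\ \gamma'\cdot v'\gamma),
\end{equation}
where the dot denotes concatenation.

Let $U$ be the full subcategory of $T$ on $\{0,1,4\}$, and put
\[
Z=E_1(U),\qquad G=F_{14}(U)=\Omega|W|.
\]
The point to note is that $U$ depends only on the pointed object $W$, and not on $e$. The same is therefore true of the monoid $Z$, and of the maps $\overline z\colon S^1\to G$ and $\tau(z,z')\colon S^1\times S^1\to G$.

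\begin{prop}\label{prop:central}
Given $x\in\pi_1|X|$ and $s\in\pi_1|S|$, there is a central element $u\in Z$ such that:
\begin{enumerate}
\item the loop $\overline u$ represents $\pm\,x\wedge_es$ in $\pi_1G=\pi_2|W|$;
\item for every $z\in Z$, the map $\tau(z,u)$ is homotopic to $(a,b)\mapsto\overline z(a)\cdot\overline u(b)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:full2}(2), we may identify $E_1(A)$ with $Z$ whenever $U\subseteq A\subseteq T$. We use three subcategories of $T$, each obtained by shrinking some homs to their chosen points:
\[
T'\ \text{(shrink $S$)},\qquad T_X\ \text{(shrink $S$ and $W$)},\qquad T_W\ \text{(shrink $S$ and $X$)}.
\]
There is also a retraction $r\colon T\to T_X$, which collapses $S$ and $W$ to $1$.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{The images of $E_2(T_X)$ and $E_2(T_W)$ in $E_2(T)$ commute.} Because $e(-,*)$ is constant, we have $T'\cong T_X\times_{[4]}T_W$. The functors $P$ and $\Psi$ preserve pullbacks, and $E_2([4])$ is trivial by Lemma~\ref{lem:full2}(1). Hence
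\[
E_2(T')\cong E_2(T_X)\times E_2(T_W).
\]
The composites $T_X\to T'\to T_W$ and $T_W\to T'\to T_X$ factor through $[4]$. So the inclusions of $T_X$ and $T_W$ in $T'$ induce the inclusions of the two factors, which commute.

\item \emph{Every $1$-cell $j\colon p_1\to p_2$ of $PT$ satisfies $c_{23}j=c_{13}$.} The full subcategory of $T$ on $\{0,1,3\}$ is a poset, so by Lemma~\ref{lem:full} there is only one $1$-cell $p_1\to p_3$. It follows that $c_{24}j=c_{34}c_{23}j=c_{14}$. Thus Proposition~\ref{prop:whisker}, applied to $B=PT$, gives a homomorphism
\[
j^*\colon E_2(T)\to E_1(T)=Z.
\]

\item \emph{For each $z\in Z$ there is a $\zeta\in E_2(T_W)$ such that $j^*\zeta=z$ for every $j$.} Let $h\colon U\to T_W$ be the embedding which sends $0,1,4$ to $0,3,4$ and is the identity on $W$. It carries $z$ to an element $h_*z\in E_3(T_W)$, and we set $\zeta=c_{23}^*h_*z$. By (ii) and Proposition~\ref{prop:whisker}(2), we have $j^*\zeta=c_{13}^*h_*z$.

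This last element can be computed in the full subcategory $T''$ of $T$ on $\{0,1,3,4\}$. Identifying $3$ with $1$ gives a retraction $k\colon T''\to U$, and $kh=\id$. Since $k$ is a retraction, $k_*\colon E_1(T'')\to Z$ is our standing identification. Since $Pk$ sends $c_{13}$ to an identity, Proposition~\ref{prop:whisker} gives $k_*c_{13}^*h_*z=k_*h_*z=z$.

\item \emph{Definition of $u$.} As $e$ is reduced, we have
\[
F_{12}(T)=\Omega|S|,\qquad F_{24}(T)=|X|\times G,\qquad F_{14}(T)=G,\qquad F_{24}(T_X)=|X|.
\]
Choose a $1$-cell $j\colon p_1\to p_2$ of $PT$ in the component $s$ of $\Omega|S|$. Choose $\xi\in E_2(T_X)$ such that $\overline\xi$ represents $x$. Put $u=j^*\xi$. For any $z\in Z$, the element $\xi$ commutes with $\zeta$ by (i), so $u$ commutes with $j^*\zeta=z$. Hence $u$ is central.

\item \emph{Computation of the torus.} By \eqref{eq:coslice}, precomposition with $\alpha\in\Omega|S|$ is the map
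\begin{equation}\label{eq:shear}
|X|\times G\to G,\qquad(y,\gamma)\mapsto\gamma\cdot|e|(y,\alpha(-)).
\end{equation}
The $1$-cell $c_{12}$ comes from $P[4]$, and so lies in the component of the constant loop. Precomposition with it is therefore the projection to $G$. The projection to $|X|$ is induced by the retraction $r$.

We can now read off both components of $\tau(\zeta,\xi)\colon S^1\times S^1\to|X|\times G$. We have $r_*\xi=\xi$, while $r_*\zeta=1$ because $r$ maps $T_W$ into $[4]$. So the component in $|X|$ is $\tau(1,\xi)$. We have $c_{12}^*\zeta=z$ by (iii). The element $c_{12}^*\xi$ comes from $E_1(T_X)$, which is trivial by Lemma~\ref{lem:full2}, since the full subcategory of $T_X$ on $\{0,1,4\}$ is a poset. So the component in $G$ is $\tau(z,1)$. Altogether, $\tau(\zeta,\xi)$ is homotopic to $(a,b)\mapsto(\overline\xi(b),\overline z(a))$.

Finally apply $j^*$. By \eqref{eq:shear}, with representative loops $x$ and $s$, the map $\tau(z,u)$ is homotopic to
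\[
(a,b)\mapsto\overline z(a)\cdot|e|(x(b),s(-)).
\]
The case $z=1$ gives (1), and the general case then gives (2).\qedhere
\end{enumerate}
\end{proof}

\subsection{Vanishing of the Whitehead product}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Apply Proposition~\ref{prop:central} to $(e,x,s)$ and to $(e',x',s')$. We obtain central elements $u$ and $v$ of the same monoid $Z$. The first application shows that $\tau(v,u)$ is homotopic to $(a,b)\mapsto\overline v(a)\cdot\overline u(b)$. The second computes $\tau(u,v)$. After exchanging the variables, it shows that $\tau(v,u)$ is also homotopic to $(a,b)\mapsto\overline u(b)\cdot\overline v(a)$.

The commutator $S^1\times S^1\to G$ of $\overline v$ and $\overline u$ is therefore null-homotopic. There is no difference here between free and based homotopy, as $G$ is a loop space. The commutator is the composite of the collapse map $S^1\times S^1\to S^2$ with the Samelson product of $\overline v$ and $\overline u$. The collapse map has a homotopy section after one suspension, so it induces an injection on homotopy classes of maps into $\Omega|W|$. Hence the Samelson product is zero. Under $\pi_2G\cong\pi_3|W|$ the Samelson product agrees, up to sign, with the Whitehead product of the adjoint classes \cite[Chapter X, Section 7]{Whitehead}. These classes are $\pm\,x'\wedge_{e'}s'$ and $\pm\,x\wedge_es$.
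\end{proof}

\section{Semi-strict $n$-categories for $n\geq4$}\label{sec:four}

To use Theorem~\ref{thm:obstruction} for $4$-categories we need two things: a realisation of $\Loose$, and two reduced pairings with a non-zero Whitehead product.

\subsection{The cubical realisation}\label{sec:cubical}

The usual cubical nerve makes sense in any base. We use cubical sets without connections. Their tensor product is determined by $\square^p\otimes\square^q=\square^{p+q}$, and geometric realisation takes it to the cartesian product.

Let $\II$ be an object with two chosen points. Define a cubical set $NA$ by
\[
(NA)_k=\VV(\underbrace{\II,\dots,\II}_k;A).
\]
The faces substitute the chosen points. The degeneracies insert an input $1$ using (B2), and then substitute $\II\to1$. Substitution into a multimap $A_1,\dots,A_m\to A$ gives a map $NA_1\otimes\dots\otimes NA_m\to NA$, and this makes $N$ a multifunctor. The cubical set $N1$ is a point, and the vertices of $NA$ are the points of $A$. So if we let $|A|$ be the geometric realisation of $NA$, we obtain a realisation for any choice of admissible objects. The next lemma identifies its homotopy type.

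\begin{lemma}\label{lem:cubical}
Let $\cv$ be as in Example~\ref{eg:skew}, equipped with a model structure in which $1$ is cofibrant. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item $[\II,-]$ is right Quillen;
\item for every trivial fibration $A\to A'$, the induced map $[\II,A]\to[\II,A']\times_{A'\times A'}(A\times A)$ is a trivial fibration.
\end{enumerate}
Let $A$ be a fibrant object for which the map $A\cong[1,A]\to[\II,A]$ is a weak equivalence. Then $|A|$ is naturally weakly equivalent to the derived mapping space $\Map(1,A)$.
\end{lemma}
\begin{proof}
Put $\II^0=1$ and $\II^{k+1}=\II^k\otimes\II$, so that $(NA)_k=\cv(\II^k,A)$. Then $N$ has a left adjoint $L$. Since $-\otimes\II$ preserves colimits, $L(K\otimes\square^1)\cong LK\otimes\II$. The inclusion $\partial\square^{k+1}\to\square^{k+1}$ is the pushout-product of $\partial\square^k\to\square^k$ with $\partial\square^1\to\square^1$. By (b), adjointness and induction, $L$ sends these inclusions to cofibrations. Therefore each $\II^k$ is cofibrant, and $N$ preserves trivial fibrations.

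Take a simplicial frame $A_\bullet$ on $A$, and consider the sets $\cv(\II^k,A_m)$ as a diagram on $\square^{op}\times\Delta^{op}$. The vertex maps $A_m\to A$ are trivial fibrations, so $m\mapsto NA_m$ is homotopically constant at $NA$. For fixed $k$ we get the simplicial set $\Map(\II^k,A)$. By (a), the degeneracy $\II^{k+1}\to\II^k$ induces the map $\Map(\II^k,A)\to\Map(\II^k,[\II,A])$, which is a weak equivalence. So $k\mapsto\Map(\II^k,A)$ is homotopically constant at $\Map(1,A)$.

The homotopy colimit of a cubical set over $\square^{op}$ is its geometric realisation \cite[Section 8.4]{Cisinski}, just as for simplicial sets. Both $\square$ and $\Delta$ have contractible nerves. Computing the homotopy colimit of our diagram in the two possible orders now gives the result.
\end{proof}

Call a Gray-category \emph{groupoidal} if all of its cells are equivalences. We equip $\Loose$ with the cubical realisation for $\II=\two$, taking the groupoidal Gray-categories to be the admissible objects.

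\begin{prop}\label{prop:grayreal}
If $A$ is a groupoidal Gray-category, then $|A|$ is naturally weakly equivalent to $\Map(1,A)$, formed in Lack's model structure \cite{Lack11} on $\GCat$.
\end{prop}
\begin{proof}
The flexible and left-sharp internal homs out of $\two$ coincide, and we write $\psd(\two,A)$ for either. Condition (a) of Lemma~\ref{lem:cubical} is a case of \cite[Theorem 8.9]{BL}. For groupoidal $A$, the Gray-category $\psd(\two,A)$ is a path object for $A$ by \cite[Proposition 5.3]{BL}. All Gray-categories are fibrant.

It remains to check (b), using the description of $\psd(\two,A)$ in \cite[Section 5.3]{BL}. Apart from its image in $A\times A$, a cell of dimension $0$, $1$, $2$ or $3$ consists respectively of a $1$-cell, an adjoint equivalence $2$-cell, an invertible $3$-cell, or an equation between $3$-cells. A trivial fibration is full on $1$-cells and $2$-cells and fully faithful on $3$-cells. So it lifts the first three kinds of data, with prescribed boundary, and reflects the fourth.
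\end{proof}

\subsection{Two $4$-teisi}\label{sec:example}

Recall that a Gray-category with one object and one $1$-cell is the same as a braided strict monoidal category. We need three Gray-groupoids.
\begin{itemize}
\item $\bZ$ is the group $\ZZ$, as a category with one object.
\item $\bK$ is the $2$-category with one object, one $1$-cell, and $\ZZ$ as its group of $2$-cells.
\item $\bW$ has one object and one $1$-cell. The corresponding braided monoidal groupoid has object set $\ZZ^2$, automorphism group $\ZZ$ at each object, and no other morphisms. Its tensor product is addition, and its braiding is the bilinear form
\[
\beta\big((m,n),(m',n')\big)=mn'.
\]
\end{itemize}
The braiding vanishes on each coordinate axis, so the axes define Gray-functors $\iota_1,\iota_2\colon\bK\to\bW$.

Let $e_0\colon\bZ,\bZ\to\bK$ be the binary map for the Gray tensor product which is constant in each variable, and whose interchanger at a pair of $1$-cells $(m,n)$ is the $2$-cell $mn$. The axioms say only that $mn$ is additive in each variable. Set
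\[
e_i=\iota_i\circ e_0\colon\bZ,\bZ\to\bW\qquad(i=1,2).
\]
These are reduced pairings in $\Loose$. They are sharp and their interchangers are isomorphisms, so $T(e_1)$ and $T(e_2)$ are $4$-teisi.

\begin{prop}\label{prop:example}
Let $x$ be the standard generator of $\pi_1|\bZ|$. Then $[\,x\wedge_{e_1}x,\ x\wedge_{e_2}x\,]\neq0$ in $\pi_3|\bW|$.
\end{prop}
\begin{proof}
Lack's model structure restricts to Gray-groupoids, where it presents homotopy $3$-types \cite{Lack11}. So by Proposition~\ref{prop:grayreal}, the realisation of a Gray-groupoid is the $3$-type which it models. For a braided categorical group this $3$-type has a classical description \cite{JS,Berger}. It is simply connected, $\pi_2$ is the group of isomorphism classes of objects, and $\pi_3$ is the automorphism group of the unit. Composition with the Hopf map is, up to sign, the quadratic form $v\mapsto\beta(v,v)$. The Whitehead product is the polarisation of this form. Thus $|\bK|$ is a $K(\ZZ,2)$, and if $g$ generates $\pi_2|\bK|$, then
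\[
[\iota_1g,\iota_2g]=\pm\big(\beta((1,0),(0,1))+\beta((0,1),(1,0))\big)=\pm1\quad\text{in }\pi_3|\bW|=\ZZ .
\]

It remains to see that $x\wedge_{e_0}x$ generates $\pi_2|\bK|$. Assign to each $2$-cube of $N\bK$ its interchanger, which is an integer, and is zero if the cube is degenerate. A $3$-cube includes a $3$-cell between the composites of the two halves of its boundary, and every $3$-cell of $\bK$ is an identity. So our assignment is a cellular $2$-cocycle on $|\bK|$. The class $x\wedge_{e_0}x$ is represented by a $2$-cube with degenerate faces, on which this cocycle has value $1$. It is therefore a generator.
\end{proof}

\subsection{Non-existence of arrow functors}

\begin{theorem}[Theorem A]\label{thm:A}
Let $\cm$ be a flavour of loose $4$-category. Suppose that $\cm$ contains either all $4$-teisi, or the full sub-$4$-category $B$ of $\GCat^4$ on the three objects $1$, $\bZ$ and $\bW$. Then $\cm$ has no arrow functor.
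\end{theorem}
\begin{proof}
By Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:example}, it is enough to show that $\cm$ contains $T(e_1)$ and $T(e_2)$. In the first case this is immediate.

In the second case, write $[-,-]$ for the left-sharp internal hom. Define a functor $T(e_i)\to B$ by sending the objects $0,1,2,3,4$ to $1,1,\bZ,1,\bW$. On the homs $(0,2)$ and $(0,4)$ it acts by the isomorphisms $\bZ\cong[1,\bZ]$ and $\bW\cong[1,\bW]$. On the hom $(2,4)$ it acts by the transpose $\bZ\to[\bZ,\bW]$ of the left-sharp map $e_i$. On each terminal hom it selects the unique Gray-functor between the relevant objects. Composition $[\bZ,\bW],[1,\bZ]\to[1,\bW]$ is evaluation, and $e_i$ is reduced, so this is indeed a functor.

The transpose of $e_i$ is injective, because a $1$-cell $m$ can be recovered from the interchanger at $(m,1)$. Hence $T(e_i)$ is a subcategory of $B\times[4]$, and so belongs to $\cm$.
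\end{proof}

Combining this with Example~\ref{eg:flavours} and Remark~\ref{rmk:closed} gives the following.

\begin{cor}
Consider the category of loose, moderate, left-sharp, right-sharp or sharp $4$-categories, or that of $4$-teisi, with strict $4$-functors as morphisms. It has no closed monoidal or closed skew monoidal structure whose internal homs compute functor categories. The same is true of the Gray $4$-categories of \cite{FS}.
\end{cor}

There is no agreed definition of semi-strict $n$-category for $n\geq5$. Fortunately the argument needs to know very little about one.

\begin{defn}\label{def:extends}
A base $\VV$ with a realisation \emph{extends Gray-categories} if there is a functor $J\colon\GCat\to\cv$ such that:
\begin{enumerate}
\item $J$ preserves the terminal object and sends groupoidal Gray-categories to admissible objects;
\item the restriction of $J$ to $2$-categories extends to a multifunctor from the multicategory of the Gray tensor product to $\VV$;
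\item for groupoidal $A$, there are isomorphisms $|JA|\cong|A|$ in the homotopy category of spaces, which are compatible with Gray-functors and with the multimaps in (2).
\end{enumerate}
\end{defn}

In the intended examples, $J$ regards a Gray-category as a semi-strict $(n-1)$-category with only identity cells above dimension $3$. Condition (2) makes every Gray-category a $\VV$-category too. We do not assume that $\VV$ is closed, symmetric or representable.

\begin{theorem}[Theorem B]\label{thm:B}
If $\VV$ extends Gray-categories, then $\VCat$ has no arrow functor.
\end{theorem}
\begin{proof}
By (1) and (2), the maps $J\iota_i\circ Je_0$ are reduced pairings with codomain $J\bW$. The space $|J\bW|$ is simply connected. By the Hurewicz theorem, the classes in $\pi_2$ given by a reduced pairing into $J\bW$ depend only on the free homotopy class of its realisation. So by (3), Proposition~\ref{prop:example} holds for these pairings too. Now apply Theorem~\ref{thm:obstruction}.
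\end{proof}

The same reasoning shows that Theorem~\ref{thm:A} does not depend on our use of the cubical nerve. It holds for any realisation which agrees with ours in the homotopy category.

\section{Towers of closed categories}\label{sec:towers}

In this final section we assume nothing about Gray-categories. The reduced pairings will come from closedness of the base.

\subsection{Skew monoidal model categories}

\begin{defn}\label{def:smm}
A \emph{skew monoidal model category with terminal unit} is a skew monoidal category $(\cv,\otimes,1)$ as in Example~\ref{eg:skew}, with a model structure in which $1$ is cofibrant, such that:
\begin{enumerate}
\item each functor $[-,Y]$ sends finite coproducts to products;
\item the left unit map $1\otimes A\to A$ is a weak equivalence for cofibrant $A$;
\item for each cofibration $A\to A'$ between cofibrant objects and each fibration $Y\to Y'$, the map
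\[
[A',Y]\to[A,Y]\times_{[A,Y']}[A',Y']
\]
is a fibration, which is trivial if either of the given maps is.
\end{enumerate}
\end{defn}

Condition (3) is the usual pushout-product axiom, and is stronger than Axiom MC of \cite{Bourke}. The three conditions hold in any monoidal model category.

Fix such a $\cv$, with associated base $\VV$. Let $\II$ be a cylinder object on $1$, so that $1+1\to\II$ is a cofibration and $\II\to1$ a weak equivalence. We give $\VV$ the cubical realisation for $\II$, taking the fibrant objects and $\emptyset$ to be admissible. By (1) and (3), Lemma~\ref{lem:cubical} applies to every fibrant $A$, so that $|A|\simeq\Map(1,A)$. By (2) and (3), we also have natural equivalences
\begin{equation}\label{eq:map}
|[A,W]|\simeq\Map(1\otimes A,W)\simeq\Map(A,W)
\end{equation}
for cofibrant $A$ and fibrant $W$.

\begin{lemma}\label{lem:allclasses}
Let $W$ be a pointed fibrant object. There is a reduced pairing $e\colon X,S\to W$ such that every element of $\pi_2|W|$ has the form $x\wedge_es$.
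\end{lemma}
\begin{proof}
Identify the two endpoints of $\II$, and take a trivial cofibration from the result to a fibrant object $S$. Then $S$ is pointed, and the map $s\colon\II\to S$ gives a loop in $|S|$. Consider the square
\[
\begin{tikzcd}
{[S,W]}\arrow[r,"{[s,W]}"]\arrow[d]&{[\II,W]}\arrow[d]\\
W\arrow[r,"\Delta"]&W\times W
\end{tikzcd}
\]
whose vertical maps are fibrations. Let $X$ and $X_0$ be their fibres over the base points, on the left and right respectively, pointed by the constant maps. Both are fibrant. Evaluation restricts to a reduced pairing $e\colon X,S\to W$. It suffices to show that
\[
\theta\colon|X|\to\Omega|W|,\qquad y\mapsto|e|(y,s(-))
\]
is a weak equivalence. This map factors as $|X|\to|X_0|\to\Omega|W|$.

The object $S$ is the homotopy pushout of $1\leftarrow1+1\to\II$. So by \eqref{eq:map}, the square realises to a homotopy pullback. Realisation takes the fibre of a fibration between fibrant objects to the homotopy fibre, as $\Map(1,-)$ does. Hence $|X|\to|X_0|$ is a weak equivalence.

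Evaluation also gives a map $N[\II,W]\otimes\square^1\to NW$, and so a map $|[\II,W]|\to|W|^{[0,1]}$. This is a weak equivalence, since evaluation at one endpoint is a weak equivalence from either side to $|W|$. It lies over the weak equivalence $|W\times W|\to|W|\times|W|$. The induced map on homotopy fibres is $|X_0|\to\Omega|W|$, which is therefore a weak equivalence as well.
\end{proof}

\subsection{Two consecutive closed stages}

\begin{theorem}[Theorem C]\label{thm:C}
Let $\cv$ be a skew monoidal model category with terminal unit, and suppose that $\VCat$ has an arrow functor. Then for all $p,q\geq2$, the Whitehead product $\pi_p\times\pi_q\to\pi_{p+q-1}$ vanishes in every mapping space of $\cv$, at every base point.
\end{theorem}
\begin{proof}
By \eqref{eq:map}, each mapping space has the form $|W|$ for a fibrant $W$, and each of its components contains a point of $W$. The case $p=q=2$ thus follows from Lemma~\ref{lem:allclasses} and Theorem~\ref{thm:obstruction}.

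For the general case, let $Y=S^{p-2}\times S^{q-2}$. The space $|W|^Y$ of unbased maps is again a mapping space of $\cv$, because $\Map(1,-)$ preserves homotopy limits. Its loop space at a constant map is $G^Y$, where $G=\Omega|W|$. Let $\alpha\in\pi_{p-1}G$ and $\alpha'\in\pi_{q-1}G$. The composite
\[
S^1\times Y\to S^1\wedge S^{p-2}\xrightarrow{\ \alpha\ }G
\]
is a based loop in $G^Y$, and $\alpha'$ gives another in the same way. By the first case, the Samelson product of these two loops vanishes. So their commutator $S^1\times S^1\times Y\to G$ is null-homotopic. This commutator is the composite of the Samelson product of $\alpha$ and $\alpha'$ with the collapse map from a product of four spheres to their smash product. As the collapse map has a homotopy section after suspension, the Samelson product of $\alpha$ and $\alpha'$ is zero, and hence so is the corresponding Whitehead product.
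\end{proof}

\begin{cor}\label{cor:tower}
Let $\cv$ be a skew monoidal model category with terminal unit in which every homotopy $3$-type occurs as a mapping space. This holds, for instance, if $\cv$ presents weak $n$-categories for some $n\geq3$. Then $\VCat$ has no arrow functor, and so no closed structure whose internal homs compute functor categories.
\end{cor}
\begin{proof}
In the $3$-type of $S^2$, the Whitehead square of a generator of $\pi_2$ is twice a generator of $\pi_3=\ZZ$.
\end{proof}

\begin{eg}[\emph{Simplicial categories}]
For simplicial sets we may use ordinary geometric realisation. Let $S$ and $W$ be pointed Kan complexes modelling $S^1$ and $S^2$, and apply Theorem~\ref{thm:obstruction} to the evaluation map $\Map_*(S,W)\times S\to W$. We find that simplicial categories have no arrow functor. In particular, no left Quillen endofunctor of Bergner's model category \cite{Bergner} presents $-\times[1]$. So the familiar failure of the cartesian product of simplicial categories to be a Quillen bifunctor cannot be repaired by using another model for the product.
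\end{eg}

\subsection{Dimension three}

The category $\twocat$ with the Gray tensor product is a monoidal model category \cite{Lack02,Lack04} in which every object is fibrant. Its mapping spaces are $2$-types, so Theorem~\ref{thm:C} places no restriction on Gray-categories. We confirm that they satisfy Definition~\ref{def:arrow}.

\begin{prop}\label{prop:three}
The functor $P=\psd(\two,-)$ is an arrow functor for Gray-categories.
\end{prop}
\begin{proof}
It is a right adjoint by \cite{BL1}, and every Gray-category is admissible over the base $\twocat$. There are natural Gray-functors $s,t\colon PB\to B$, taking source and target, with a common section $r$ which takes identities. Let $f\colon a\to b$ and $g\colon a'\to b'$. By \cite[Section 5.3]{BL}, the $2$-category $PB(f,g)$ is the standard homotopy pullback of
\begin{equation}\label{eq:cospan}
B(a,a')\xrightarrow{\ g\circ-\ }B(a,b')\xleftarrow{\ -\circ f\ }B(b,b'),
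\end{equation}
formed using the path object of adjoint equivalences in $B(a,b')$. Realisation preserves homotopy pullbacks. It follows that $s$ is an equivalence on the mapping spaces of $|PB|$ out of any $ra$, and that $t$ is an equivalence on those into any $rb'$.

The first of these facts says that $|r|$ is left adjoint to $|s|$. Let $\mathcal Q$ be the $\infty$-category of triples $(a,g,ra\to g)$ in which the morphism is inverted by $|s|$. The projection $\mathcal Q\to|PB|$ is then an equivalence, while $|t|$ induces a functor $\mathcal Q\to\Fun([1],|B|)$. Both are natural in $B$, and together they define $\varepsilon_B$. It sends the object $g$ to the arrow $g$, and so is essentially surjective. It commutes with source and target, so it is an equivalence on mapping spaces out of $ra$ and into $rb'$.

For general $f$ and $g$, compose with the strictly commutative squares $ra\to f$ and $g\to rb'$. This exhibits $\Map(f,g)$ as the homotopy pullback of
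\[
\Map(ra,g)\to\Map(ra,rb')\leftarrow\Map(f,rb'),
\]
both in $|PB|$, by \eqref{eq:cospan}, and in $\Fun([1],|B|)$. So $\varepsilon_B$ is fully faithful.
\end{proof}

\begin{rmk}[\emph{What remains possible}]
Our argument uses strict composition and units, a base with terminal unit, and the preservation of finite limits. If composition is allowed to be weak, there is no obstruction: Segal enrichment can be iterated indefinitely within cartesian model categories \cite{Simpson}. Nor do we exclude constructions of functor categories which fail to preserve limits, such as those using Moore paths, although these cannot be internal homs. Finally, we leave open whether a flavour of $4$-category which omits $T(e_1)$ or $T(e_2)$ can be closed and still model all weak $4$-categories. By Theorem~\ref{thm:A}, Gray-categories would not form a $4$-category of that flavour.
\end{rmk}

\end{document}
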